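# Localized Errors Meet the Hamming Bound over Every Alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a channel with localized errors, the encoder is told a set of $\tau n$ positions that may be corrupted, and the decoder is not. Ahlswede, Bassalygo and Pinsker conjectured that the capacity of the $q$-ary channel is the Hamming bound $1-H_q(\tau)$ for every $\tau<1/2$. For $q\ge3$ they proved this only on a smaller interval. We prove the conjecture for every $q$ and every $\tau<1/2$. Our codes are explicit, with deterministic polynomial-time encoding and decoding, and the decoder does not need to know $\tau$.

## 1 Introduction

This paper determines the capacity of the $q$-ary channel with *localized errors*. Before transmitting a word of length $n$, the encoder learns a set $E$ of at most $\tau n$ positions. An adversary may then change the symbols in $E$ arbitrarily. The decoder sees only the resulting word and must always recover the message.

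The model is due to Bassalygo, Gelfand and Pinsker [BGP89], who showed that the binary capacity equals the Hamming bound for all $\tau<1/2$. Ahlswede, Bassalygo and Pinsker later attained this rate with binary codes of polynomial complexity [ABP95]. They also studied larger alphabets, both for a constant number of errors [ABP93b] and for a constant fraction [ABP93a, ABP99]. The relation to coding with feedback is treated in [ADL06].

The closest work to ours is [ABP99]. It shows that the $q$-ary Hamming bound is attained when
$$\tau<\tau_0(q):=\frac12-\frac{q-2}{2q(2q-3)},$$
for example when $\tau<4/9$ and $q=3$. It also records, as unresolved, the conjecture of [ABP93a] that $\tau_0(q)$ can be replaced by $1/2$. No larger interval is possible, since two messages cannot be distinguished once two error sets can cover all the positions.

We prove this conjecture. For $q\geq 3$, the capacity therefore tends to $\log_q\frac{q}{2\sqrt{q-1}}>0$ as $\tau$ increases to $1/2$, and then drops to zero.

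Ahlswede, Bassalygo and Pinsker observed that the Hamming bound is attained if the decoder receives a short error-free *hint*. Their code is a chain of blocks, each describing a set of safe positions in the next, and the hint starts the chain. We use such chains too. For stuck-at memories, Con, Gabrys and Yaakobi [CGY24] remove an error-free side channel by storing a short seed and other metadata inside the codeword, and they ask for one decoder that serves all defect fractions. We use both that two-step plan and that requirement. Their decoder locates the metadata from exact Hamming weights, which is not possible against our adversary.

The difficulty is that an adversary who controls almost half of the word can forge metadata. Our main ingredient is a hinted code of optimal rate that is also *cancellable*: anyone who controls more than half of the positions can make the word invalid for all hints at once. Our final encoder arranges that only a constant number of forgeries are dangerous, and it cancels each of them in advance.

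The remainder of this section gives the definitions and results. Section 2 defines cancellable codes and builds them for small error fractions. Section 3 builds them for all remaining fractions below $1/2$. Section 4 removes the hint.

### 1.1 Problem setup

Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. For a word $x$ and a set of positions $E$, let $\mathrm{Out}(x,E)$ be the set of words that agree with $x$ outside $E$.

**Definition 1.** A code of length $n$ with message set $\mathcal M$ *corrects $t$ localized errors* if it has an encoder $\mathrm{Enc}$ and a decoder $\mathrm{Dec}$ with the following property. For every $m\in\mathcal M$ and every $E\subseteq[n]$ with $|E|\le t$, the word $x=\mathrm{Enc}(m,E)\in\Sigma^n$ satisfies
$$\mathrm{Dec}(y)=m\qquad\text{for all }y\in \mathrm{Out}(x,E).$$
We write $M_q(n,t)$ for the largest possible $|\mathcal M|$.

Logarithms are to base $q$ unless marked otherwise, and
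$$H_q(\tau)=\tau\log(q-1)-\tau\log\tau-(1-\tau)\log(1-\tau).$$
The Hamming bound
$$M_q(n,t)\le q^n\Big/\sum_{i\le t}\binom ni(q-1)^i \tag{1}$$
is known to hold in this model [BGP89, ABP93a]. Appendix A.1 recalls a proof.

### 1.2 Our results

The first theorem is the conjecture.

**Theorem 1.** *For every $q\ge2$ and every $0\le\tau<1/2$,*
$$\lim_{n\to\infty}\frac1n\log M_q(n,\lfloor\tau n\rfloor)=1-H_q(\tau).$$

It follows from (1) and the next theorem, which also provides efficient algorithms and a single decoder for all error fractions.

**Theorem 2.** *Let $q\ge2$ and $0<\varepsilon<1/2$, and let $n$ be sufficiently large. For every $t\le(1/2-\varepsilon)n$ there is a code of length $n$ that corrects $t$ localized errors, such that:*

1. *The messages are the words of $\Sigma^{k_t}$, where $k_t\ge(1-H_q(t/n)-\varepsilon)n$.*
2. *The decoder is the same for all $t$.*
3. *Construction, encoding and decoding are deterministic and take time $O_{q,\varepsilon}(n^C)$, where $C$ is an absolute constant.*

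The dependence on $\varepsilon$ is large, because an inner code of constant size is found by exhaustive search.

### 1.3 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $x_D$ for the restriction of $x$ to $D$. A word $x$ *avoids* a word $z$ if $x_i\ne z_i$ at every position. The *density* of $X$ in $Y$ is $|X\cap Y|/|Y|$.

For $0<\theta<1/2$ and $\theta<u\le 1$, put
$$r=1-\frac{\theta q}{q-1},\qquad \varphi(u)=u\log u-\theta\log\theta-(u-\theta)\log(u-\theta).$$
Then $0<r<1-\theta$, the function $\varphi$ is increasing, and $\log\binom{ub}{\theta b}=\varphi(u)b+O(\log b)$. Substitution gives $\varphi(1)=H_q(\theta)-\theta\log(q-1)$ and $\varphi(1-r)=1-r-\theta\log(q-1)$. Hence
$$r-\big(\varphi(1)-\varphi(1-r)\big)=1-H_q(\theta)>0. \tag{2}$$

Section 4 uses two standard constructions.

**Lemma 1** ([AGHP92]). *For all positive integers $N,\ell$ there is a map $g:\{0,1\}^{2\ell}\to\mathbb F_2^N$, computable in time $\mathrm{poly}(N,2^\ell)$, such that $|\mathbb E_v(-1)^{\langle\alpha,g(v)\rangle}|\le N/2^\ell$ for every nonzero $\alpha\in\mathbb F_2^N$.*

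**Lemma 2** ([Jus72, Spi96]). *There is an absolute constant $c\in(0,1)$ such that, for all large $N$, some binary code of length $N$ carries at least $cN$ bits and corrects $cN$ ordinary errors. Its construction, encoding and decoding take deterministic polynomial time.*

## 2 Construction with a hint: small error fractions

In this section and the next, positions form an array $[P]\times[b]$ with $P$ rows. A set of positions is *$\theta$-sparse* if it has at most $\theta b$ elements in each row.

**Definition 2.** A *hinted $\theta$-code* maps a message $m\in\mathcal M$ and a $\theta$-sparse set $E$ to a word $x$ and a hint $h\in\mathcal H$. Its decoder recovers $m$ from $(y,h)$ for every $y\in\mathrm{Out}(x,E)$.

A word $y$ is *legal* if it arises in this way for some $m$ and $E$.

The code is *cancellable* if, for every set $D$ of more than $Pb/2$ positions, there is a *cancelling word* $w\in\Sigma^D$ such that no legal $y$ has $y_D=w$.

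A cancelling word depends on $D$ alone. It must work against every message, error set and hint.

**Theorem 3.** *Let $q\ge2$, $0<\theta<1/2$ and $\varepsilon>0$. For every sufficiently large $P$, and every $b$ sufficiently large in terms of $P$, there is a cancellable hinted $\theta$-code on $[P]\times[b]$ with*
$$\log|\mathcal M|\ge(1-H_q(\theta)-\varepsilon)Pb,\qquad \log|\mathcal H|\le\varepsilon Pb.$$

For $\theta\le1/q$, a plain chain of covering sets suffices.

*Proof of Theorem 3 for $\theta\le 1/q$.* Let $t=\lfloor\theta b\rfloor$, $s=\lfloor rb\rfloor$ and $Q=\binom bt/\binom{b-s}t$. A random $s$-subset of $[b]$ misses a given $t$-set with probability $1/Q$. Since $2^be^{-b}<1$, there are $s$-sets $R_1,\dots,R_N$, with $N=\lceil bQ\rceil$, such that every set of size at most $t$ is missed by one of them.

At least $q^{s-1}$ words in $\Sigma^s$ contain the symbol $1$ at most $s/q$ times. Indeed, among the $q$ shifts of any word by a constant modulo $q$, one has this property. Fix an injection $\psi$ from $[N]\times[A]$ into these words, where $A=\lfloor q^{s-1}/N\rfloor$.

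A message is a tuple $(m_1,\dots,m_P)\in[A]^P$. For each $p$, choose $u_p$ so that $R_{u_p}$ misses row $p$ of $E$, and put $u_{P+1}=1$. In row $p$, write $\psi(u_{p+1},m_p)$ on $R_{u_p}$ and zeros elsewhere. The hint is $u_1$, and the decoder reads the rows in order.

By (2), $\log A=(1-H_q(\theta)-o(1))b$ and $\log N\le b$ for large $b$. Both size bounds follow when $P\ge1/\varepsilon$.

The fraction of ones in a legal word is at most
$$\theta+\frac rq=\frac1q+\theta\,\frac{q-2}{q-1}\le\frac{2q-3}{q(q-1)}\le\frac12,$$
where the last inequality is equivalent to $(q-2)(q-3)\ge0$. So the all-ones word is a cancelling word for every $D$ with $|D|>Pb/2$. ∎

## 3 Construction with a hint: all error fractions below one half

We now prove Theorem 3 for $1/q<\theta<1/2$.

**Comparison with [ABP99].** Counting ones cannot cover this range. Even if $D$ contains a $1-\theta$ fraction of the positions, the argument above needs $\theta+r/q<1-\theta$. This is exactly the condition $\theta<\tau_0(q)$.

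Instead, we give each safe position a forbidden symbol. Forbidding a fixed symbol would reduce the rate. We therefore let the forbidden symbols depend on the indices of covering sets, which have to be transmitted anyway.

The covering sets are chosen in $k$ thin layers, on smaller and smaller windows. The indices of one layer determine the forbidden symbols of the next. To cancel, we write the forbidden symbols of the first layer on most of $D$. A legal word can agree with this only if its first layer almost misses $D$, which leaves a constant number of possible indices. For each of them we know the next layer's forbidden symbols, and we repeat the argument in a small part of $D$ reserved for that purpose.

### 3.1 Notation and auxiliary claims

Fix a rational $\theta\in(1/q,1/2)$ and integers $k,P\ge2$, and put $\sigma=r/k$. An integer $K$ will be chosen below. For $0\le j\le k$ define
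$$\beta_j=b/K^j,\qquad a_j=(1-j\sigma)\beta_j,\qquad t_j=\theta\beta_j,\qquad s_j=\sigma\beta_j .$$
We take $b$ to be a large multiple of an integer $b_0$ that makes all these numbers integral. Asymptotic notation in this section refers to $b\to\infty$ with the other parameters fixed.

A *window of depth $j$* is an array $[P]\times[a_j]$. It will have $t_j$ error positions per row. For $j<k$, a *cut* of $[a_j]$ is an ordered partition $(R,B_1,\dots,B_K)$ with
$$|R|=s_j,\qquad |B_\kappa|=(a_j-s_j)/K=a_{j+1}.$$
The cut *fits* a $t_j$-set $E\subseteq[a_j]$ if $R\cap E=\emptyset$ and $|B_\kappa\cap E|=t_{j+1}$ for every $\kappa$.

For $j<k$ put
$$Q_j=\frac{\binom{a_j}{t_j}}{\binom{a_j-s_j}{t_j}}=\prod_{i=0}^{s_j-1}\frac{a_j-i}{a_j-t_j-i},\qquad N_j=\Big\lceil(a_j^{K+2}Q_j)^{1/K}\Big\rceil,\qquad U_j=[N_j]^K.$$
Elements of $U_j$ are called *indices*, and their $K$ entries are called *digits*. Bounding each factor of the product gives
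$$\Big(\frac q{q-1}\Big)^{s_j}\le\Big(\frac1{1-\theta}\Big)^{s_j}\le Q_j\le\Big(\frac{1-(j+1)\sigma}{1-(j+1)\sigma-\theta}\Big)^{s_j}. \tag{3}$$
The base on the right equals $q$ for $j=k-1$ and is strictly smaller for $j<k-1$.

A *selector* of depth $j$ assigns a cut to every sequence $(u_1,\dots,u_p)\in U_j^p$ with $1\le p\le P$. A sequence $\mathbf u\in U_j^\ell$ then partitions the first $\ell$ rows of a window: row $p$ is split by the cut of $(u_1,\dots,u_p)$. Write $R[\mathbf u],B_1[\mathbf u],\dots,B_K[\mathbf u]$ for the resulting parts of $[\ell]\times[a_j]$.

For a subset $D$ of a window of depth $j$, define its *surplus* in the first $p$ rows by
$$S_p(D)=\big|D\cap([p]\times[a_j])\big|-p\,t_j .$$
A set $D\subseteq[\ell]\times[a_j]$ is *$\ell$-heavy* if $S_\ell(D)-S_p(D)\ge\beta_j/P$ for all $0\le p<\ell$.

The next two claims are proved in Appendix A.2. The first is a random tree code argument (compare [Sch96]). It is important that its constants do not depend on $K$.

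**Claim 1.** *There are $\eta\in(0,1/2]$ and an integer $L$, depending only on $\sigma$ and $P$, with the following property. For every $K$, all large $b$ and every $j<k$, there is a selector of depth $j$ such that:*

1. *For every $p\in[P]$, every $u_1,\dots,u_{p-1}$ and every $t_j$-set $E\subseteq[a_j]$, there is $u_p$ such that the cut of $(u_1,\dots,u_p)$ fits $E$.*
2. *For every $\ell\in[P]$ and every $\ell$-heavy $D$, at most $L$ sequences $\mathbf u\in U_j^\ell$ satisfy $|R[\mathbf u]\cap D|\le\eta\beta_j$.*

The second claim says that avoiding a word costs almost nothing when that word is determined by part of the data.

**Claim 2.** *Let $1\le s\le a$ and $N\ge(q/(q-1))^s$ be integers, and let $A=\lfloor q^s/(6qaN)\rfloor$. There are words $z_1,\dots,z_N\in\Sigma^a$ and, for every $s$-set $R\subseteq[a]$, an injection $\psi_R:[N]\times[A]\to\Sigma^R$ such that $\psi_R(d,m)$ avoids $(z_d)_R$ for all $d$ and $m$.*

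Set $K=\lceil LP/\eta\rceil$ and fix selectors from Claim 1. For $1\le j<k$, apply Claim 2 with $(a,s,N)=(a_j,s_j,N_{j-1})$. Its hypothesis holds by (3), because $s_j=s_{j-1}/K$. Call the resulting objects $A_j$, $z_{j,d}$ and $\psi_{j,R}$.

At depth $0$ we use trivial objects: $N_{-1}=A_0=1$, the word $z_{0,1}$ is all ones, and $\psi_{0,R}(1,1)$ is all zeros.

### 3.2 Encoding and decoding algorithms

The windows form a complete $K$-ary tree of depth $k$, whose root is the whole array. A message consists of one *piece* from $[A_j]$ for each row of each window of depth $j<k$.

The encoder first enlarges $E$ to exactly $\theta b$ positions per row. It then calls $\mathrm{Write}_0$ with all digits equal to $1$.

> **Algorithm 1: $\mathrm{Write}_j$**
>
> *Input:* a window of depth $j$, a set $E$ with $t_j$ positions in each row, digits $d_1,\dots,d_P\in[N_{j-1}]$, and the message pieces of this window and its descendants.
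>
> 1. If $j=k$, fill the window with zeros and return.
> 2. For $p=1,\dots,P$, let $u_p$ be the first index such that the cut of $(u_1,\dots,u_p)$ fits row $p$ of $E$. Put $\mathbf u=(u_1,\dots,u_P)$ and $u_{P+1}=(1,\dots,1)$.
> 3. In each row $p$, write $\psi_{j,R}(d_p,m_p)$ on the part $R$ of its cut, where $m_p$ is the piece of that row.
> 4. Append $u_1$ to the hint. If $j=k-1$, also append $u_2,\dots,u_P$.
> 5. For each $\kappa\in[K]$, identify $B_\kappa[\mathbf u]$ with $[P]\times[a_{j+1}]$, preserving the order within each row. Run $\mathrm{Write}_{j+1}$ on this child, with error set $E\cap B_\kappa[\mathbf u]$ and digits $u_2(\kappa),\dots,u_{P+1}(\kappa)$.

Thus the index of row $p+1$ of a window is handed to row $p$ of its children.

> **Algorithm 2: Decoding with a hint**
>
> *Input:* a word $y$ and a hint.
>
> 1. Read from the hint the first index of each window of depth less than $k$, and all indices at depth $k-1$.
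> 2. For $p=1,\dots,P$:
>    - Working down from the root, use the indices $u_1,\dots,u_p$ of each window to locate its row $p$ and the cut of that row.
>    - In each window of depth $1\le j<k$, invert $\psi_{j,R}$ on the symbols of $y$ in the part $R$ of row $p$. This gives a digit and a message piece.
>    - For each window of depth at most $k-2$, assemble $u_{p+1}$ from the digits of its $K$ children.
> 3. Return the message pieces.

### 3.3 Analysis

**Decoding.** Every part $R$ is disjoint from $E$. By induction on $p$, Algorithm 2 holds the correct indices and reads only uncorrupted symbols. So it returns the message.

**Rate.** Write $\varphi_j=\varphi(1-j\sigma)$. The definition of $N_j$ gives
$$K^{j+1}\log N_j=(\varphi_j-\varphi_{j+1})b+O(\log b).$$
For $1\le j<k$, the ratio $q^{s_j}/N_{j-1}$ grows exponentially in $b$ by (3). Therefore $\log A_j=s_j-\log N_{j-1}-O(\log b)$, and
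$$\begin{aligned}
\frac{\log|\mathcal M|}{Pb}=\frac1b\sum_{j=1}^{k-1}K^j\log A_j
&=(k-1)\sigma-(\varphi_0-\varphi_{k-1})-o(1)\\
&\ge 1-H_q(\theta)-\sigma-o(1).
\end{aligned}\tag{4}$$
The inequality uses $\varphi_{k-1}\ge\varphi_k$ and (2).

**Hint length.** The first indices of all windows have total length $(\varphi_0-\varphi_k+o(1))b$, which is at most $b$ by (2). The indices at depth $k-1$ have total length at most $(\sigma+o(1))Pb$ by (3). Hence
$$\frac{\log|\mathcal H|}{Pb}\le\frac1P+\sigma+o(1). \tag{5}$$

**Cancellation.** The following proposition is the main step of the paper.

**Proposition 1.** *Let $0\le j\le k$ and $\ell\le P$. Fix digits $d_1,\dots,d_\ell\in[N_{j-1}]$ and a set $D\subseteq[\ell]\times[a_j]$ with*
$$S_\ell(D)\ge\big(3(k-j)+1\big)\beta_j .$$
*Then there is $w\in\Sigma^D$ with the following property. Suppose $\mathrm{Write}_j$ is run with any error set $E$, any message pieces, and any digits beginning with $d_1,\dots,d_\ell$. Then its output $x$ satisfies $x_i\ne w_i$ for some $i\in D\setminus E$.*

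*Proof.* We use downward induction on $j$. If $j=k$, take $w$ to be all ones. Since $|D|>\ell t_k$, the set $D\setminus E$ is nonempty, and $x$ is zero there.

Now let $j<k$. Write $\beta=\beta_j$ and $\Delta=3(k-j)+1$.

*Step 1: a heavy prefix.* Choose $\ell'\in\{0,\dots,\ell\}$ to maximize $S_{\ell'}(D)-\ell'\beta/P$. Comparing with $\ell$ gives $S_{\ell'}(D)\ge(\Delta-1)\beta>0$, so $\ell'\ge1$. Comparing with each $p<\ell'$ shows that $D'=D\cap([\ell']\times[a_j])$ is $\ell'$-heavy.

Call $\mathbf u\in U_j^{\ell'}$ *exceptional* if $|R[\mathbf u]\cap D'|\le\eta\beta$. By Claim 1, there are at most $L$ exceptional sequences.

*Step 2: reserving a set for each exceptional sequence.* We process the exceptional sequences one at a time. For each we choose a set $D_{\mathbf u}\subseteq D'$ that lies inside a single part $B_\kappa[\mathbf u]$ and is disjoint from the sets chosen earlier. Such a set has size at most $P\beta/K$. So at all times the union of the chosen sets has size at most
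$$LP\beta/K\le\eta\beta. \tag{6}$$

Given $\mathbf u$, obtain $D''$ from $D'$ by deleting row $\ell'$, the positions of $R[\mathbf u]$, and all earlier chosen sets. These deletions remove at most $\beta$, $\eta\beta$ and $\eta\beta$ positions, respectively. Since $\eta\le1/2$,
$$|D''|-(\ell'-1)t_j\ge(\Delta-3)\beta .$$
The sets $B_1[\mathbf u],\dots,B_K[\mathbf u]$ cover $D''$. By averaging, there is $\kappa$ such that $D_{\mathbf u}:=D''\cap B_\kappa[\mathbf u]$ satisfies
$$|D_{\mathbf u}|-(\ell'-1)t_{j+1}\ge(\Delta-3)\beta_{j+1}.$$

View $D_{\mathbf u}$ as a subset of $[\ell'-1]\times[a_{j+1}]$, as in step 5 of Algorithm 1. Apply the induction hypothesis to this set with the digits $u_2(\kappa),\dots,u_{\ell'}(\kappa)$. This defines $w$ on $D_{\mathbf u}$.

*Step 3: the remaining positions.* At each position $(p,i)\in D'$ outside the sets $D_{\mathbf u}$, let $w$ be the $i$th symbol of $z_{j,d_p}$. On $D\setminus D'$, define $w$ arbitrarily.

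*Step 4: verification.* Consider a run of $\mathrm{Write}_j$, and let $\mathbf u$ consist of its first $\ell'$ indices.

Suppose $\mathbf u$ is not exceptional. By (6), some position of $R[\mathbf u]\cap D'$ lies outside all the reserved sets. This position is not in $E$. If it is in row $p$, then $w$ agrees there with $z_{j,d_p}$, while $x$ does not.

Suppose $\mathbf u$ is exceptional, and let $\kappa$ be the part chosen for it. The first $\ell'-1$ rows of the $\kappa$th child in this run are those of $B_\kappa[\mathbf u]$, and the child's digits begin with $u_2(\kappa),\dots,u_{\ell'}(\kappa)$. By the induction hypothesis, $x$ differs from $w$ at a position of $D_{\mathbf u}\setminus E$. ∎

*Proof of Theorem 3 for error fractions above $1/q$.* Let $\theta^*\in(1/q,1/2)$ be the given fraction. Choose a rational $\theta\in(\theta^*,1/2)$ with $H_q(\theta)\le H_q(\theta^*)+\varepsilon/3$. Choose $k\ge\max(2,3/\varepsilon)$, and let
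$$P\ge\max\Big(\frac3\varepsilon,\ \frac{3k+2}{1/2-\theta}\Big).$$

Given a large row length $b^*$, let $b$ be the largest multiple of $b_0$ with $b\le b^*$. Use the code above on the first $b$ columns and write zeros on the others. Since $\theta^*b^*\le\theta b$ for large $b^*$, this is a hinted $\theta^*$-code. The size bounds follow from (4) and (5), as $\sigma\le\varepsilon/3$.

If $|D|>Pb^*/2$, then the number of positions of $D$ in the first $b$ columns is at least
$$Pb/2-Pb_0\ge\theta Pb+(3k+1)b$$
for large $b$. Apply Proposition 1 to these positions with $j=0$ and $\ell=P$, and extend $w$ arbitrarily to the rest of $D$. On the first $b$ columns, a legal word agrees with some output $x$ outside the corresponding enlarged error set. It therefore differs from $w$ somewhere in $D$. ∎

## 4 Final construction

We now prove Theorem 2. The encoder picks a *label* $v$, which determines a partition of the positions into arrays of constant size and a small header. The hints are stored in the header. The remaining task is to let the decoder find $v$.

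For this the encoder writes markers, which allow the decoder to compare any two labels by a majority vote. The true label wins against all but a constant number of rivals. The encoder can compute those rivals from $E$, and it eliminates them by cancellation.

### 4.1 Parameters and auxiliary claims

Choose the following constants, in this order. They depend only on $q$ and $\varepsilon$.

- Let $\delta>0$ be rational, with $6\delta\le\varepsilon$ and $H_q(\tau+5\delta)+5\delta\le H_q(\tau)+\varepsilon$ for all $\tau\in[0,1/2-\varepsilon]$. Let $\Theta$ be the set of positive multiples of $\delta$ below $1/2$.
- Let $m_0$ be an integer with $2^{1-m_0}\le\delta$. Put $\rho=4^{-m_0}$, $\Lambda=2/(\delta^2\rho)$ and $\gamma=\delta^2\rho/(2\Lambda)$. Note that $\gamma\le\delta$.
- Let $m_1$ be an integer with $2^{3-m_1}\le c\delta^3$, where $c$ is from Lemma 2. Put $\bar b=(16/\delta)2^{m_0+m_1}$.
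- Put $\varepsilon'=\min\{\delta/2,\ c\delta/(2\bar b\log_2q)\}$. Let $P$ be large enough for Theorem 3 with $\varepsilon'$ and every $\theta\in\Theta$.
- Let $m_2\ge m_1$ be an integer with $2^{3-m_2}\le\gamma\delta^2/(2P)$ and $2^{m_2}\ge4/\varepsilon'$. Take it so large that Theorem 3 applies, with these parameters, to every $b\ge2^{m_2}$.

**Positions and labels.** Let $d$ be the largest integer with $16^d\le\delta n$, and let $\nu=\lfloor n/16^d\rfloor\le16/\delta$. Put
$$F=\mathbb F_{2^d},\qquad G=F^4,\qquad \Omega=G\times[\nu].$$
We use only $n_0=|\Omega|\ge(1-\delta)n$ of the positions, and identify them with $\Omega$. The labels are the elements of $F$.

**Markers.** Fix an $\mathbb F_2$-linear surjection $\pi:F\to\mathbb F_2^{m_0}$ and two distinct values $\alpha_0,\alpha_1\in\mathbb F_2^{m_0}$. For $v\in F$, $g=(g_0,g_1,g_2,g_3)\in G$ and $i\in\{0,1\}$, put
$$h_v(g)=\pi(g_0+g_1v+g_2v^2+g_3v^3),\qquad T_v^i=h_v^{-1}(\alpha_i)\times[\nu].$$
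By polynomial interpolation, the values $h_v(g)$ at a random $g$ are uniform and 4-wise independent. In particular, $|T_v^0\cap T_{v'}^1|=\rho n_0$ whenever $v\ne v'$.

Fix also an $m_0$-dimensional $\mathbb F_2$-subspace $V_0\subseteq F\times\{0\}^3$ on which $g\mapsto\pi(g_0)$ is bijective. Every $h_v$ is then bijective on every coset of $V_0$.

The next two claims are proved in Appendix A.2.

**Claim 3.** *Given $E\subseteq\Omega$, one can compute in polynomial time a set $\mathcal B$ of at most $\Lambda$ labels with the following property. For all distinct $v,v'\notin\mathcal B$, the density of $E$ in $T_v^0\cap T_{v'}^1$ is at most $|E|/n_0+\delta$.*

**Claim 4.** *For large $n$, one can compute in polynomial time $\mathbb F_2$-subspaces $V_0\subseteq V_1(v)\subseteq V_2(v)\subseteq G$ for all labels $v$, with $\dim V_i(v)=m_0+m_i$ for $i=1,2$, such that the following holds. For every $X\subseteq\Omega$, at least half of the labels $v$ satisfy, for both $i=1$ and $i=2$:*

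> *Among the sets $(g+V_i(v))\times[\nu]$, the fraction in which $X$ has density above $|X|/n_0+\delta$ is at most $2^{3-m_i}/\delta^2$.*

We say that such a label *samples* $X$.

**The layout of a label.** The *cells* of $v$ are the sets $(g+V_1(v))\times[\nu]$. They have size at most $\bar b$. The *rows* of $v$ are the sets $(g+V_2(v))\times[\nu]$. They are unions of cells and have size $b=\nu2^{m_0+m_2}$. The set $T_v^0\cup T_v^1$ has density exactly $2^{1-m_0}\le\delta$ in every cell and every row of $v$.

Order rows, cells and positions lexicographically. The first $\lceil\delta n_0/b\rceil$ rows form the *header*. Group the other rows into $W$ *frames* of $P$ rows each, leaving fewer than $P$ rows unused. For large $n$,
$$WPb\ge(1-2\delta)n_0\ge n_0/2. \tag{7}$$
Put $W_0=\lfloor\gamma W\rfloor$.

Each frame is a copy of $[P]\times[b]$. For each $\theta\in\Theta$, fix a code $\mathcal C_\theta$ on this array from Theorem 3, with parameter $\varepsilon'$. We use it to carry strings of $\lfloor\log|\mathcal M|\rfloor\ge(1-H_q(\theta)-\delta)Pb$ symbols.

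### 4.2 Encoding and decoding algorithms

Let $\tau=t/n\le1/2-6\delta$, and let $\theta$ be the least multiple of $\delta$ with $\theta\ge\tau+4\delta$. Then $\theta<\tau+5\delta$, so $\theta\in\Theta$. A message consists of $W-W_0$ strings for $\mathcal C_\theta$.

> **Algorithm 3: Encode**
>
> *Input:* $t$, a message, and an error set $E$ with $|E|\le t$. Replace $E$ by $E\cap\Omega$.
>
> 1. Compute $\mathcal B$ from Claim 3 and set $Z=\emptyset$. For each pair $(v',\theta')\in\mathcal B\times\Theta$ in turn:
>    - Choose $W_0+1$ frames of $v'$, each having more than half of its positions outside $E\cup Z$.
>    - In each chosen frame, write a cancelling word for $\mathcal C_{\theta'}$ on those positions, and add them to $Z$.
> 2. Choose a label $v\notin\mathcal B$ that samples $E\cup Z$. Write $0$ on $T_v^0\setminus Z$ and $1$ on $T_v^1\setminus Z$. Put $E^*=E\cup Z\cup T_v^0\cup T_v^1$.
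> 3. Choose $W-W_0$ frames of $v$ in which $E^*$ is $\theta$-sparse. Encode the message strings in these frames, in order, using $\mathcal C_\theta$ with error set $E^*$.
> 4. Form a binary record of $\theta$, the set of frames chosen in step 3, and their hints. Pad it and encode it with the code of Lemma 2, whose length is taken to be the number of header cells. Fill each header cell with copies of its bit.
>
> In steps 3 and 4, symbols are written only outside $E^*$. Positions that are never written are set to $0$.

The decoder uses two notions, both defined from the received word $y$.

- A label $v$ is *plausible* if, for some $\theta'\in\Theta$, the word $y$ is legal for $\mathcal C_{\theta'}$ on all but at most $W_0$ frames of $v$.
- A label $v$ *beats* a label $v'\ne v$ if $y$ equals $0$ on more than half of $T_v^0\cap T_{v'}^1$, and equals $1$ on more than half of $T_v^1\cap T_{v'}^0$.

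Two labels cannot beat each other, since this would require two different majorities on $T_v^0\cap T_{v'}^1$.

> **Algorithm 4: Decode**
>
> *Input:* a word $y$.
>
> 1. Find the plausible label $v$ that beats every other plausible label.
> 2. In each header cell of $v$, read the bit $1$ if most symbols equal $1$, and the bit $0$ otherwise. Decode these bits by Lemma 2 to obtain the record.
> 3. Decode the frames listed in the record, using $\mathcal C_\theta$ and their hints. Return the concatenation.

### 4.3 Analysis

**Rate.** By (7), the frames that carry the message contain at least $(1-\gamma)(1-2\delta)(1-\delta)n\ge(1-4\delta)n$ positions. Hence
$$k_t/n\ge1-H_q(\theta)-5\delta\ge1-H_q(\tau)-\varepsilon. \tag{8}$$
The second inequality uses $\theta<\tau+5\delta<1/2$ and the choice of $\delta$.

**Proposition 2.** *For large $n$, every step of Algorithm 3 can be carried out. If it outputs $x$, then Algorithm 4 returns the message on every $y\in\mathrm{Out}(x,E)$.*

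*Proof.* The density of $E$ in $\Omega$ is at most $\tau/(1-\delta)\le\tau+\delta$.

*Step 1 is feasible.* For large $n$ we have $W_0+1\le2\gamma W$. So throughout this step,
$$|Z|\le\frac\Lambda\delta(W_0+1)Pb\le\frac{2\Lambda\gamma}\delta\,n_0=\delta\rho n_0 . \tag{9}$$
Thus $E\cup Z$ has density at most $\tau+2\delta\le1/2-4\delta$ in $\Omega$. By (7), its density in the union of the frames of any label is at most $1/2-2\delta$. By Markov's inequality, its density is below $1/2$ in at least $4\delta W\ge W_0+1$ of these frames.

*Steps 2 and 3 are feasible.* At least $|F|/2>\Lambda$ labels sample $E\cup Z$, so $v$ exists. Call a cell or row of $v$ *good* if $E\cup Z$ has density at most $\tau+3\delta$ in it, and *bad* otherwise. In a good cell or row, $E^*$ has density at most $\tau+4\delta\le\theta<1/2$.

By Claim 4, the choice of $m_2$ and (7), the number of bad rows is at most
$$\frac{\gamma}{2P}\cdot\frac{n_0}b\le\gamma W .$$
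So at least $W-W_0$ frames have only good rows, and $E^*$ is $\theta$-sparse in them.

*Step 4 is feasible.* The header has $N\ge\delta n_0/\bar b$ cells. The record needs $O(1)$ bits for $\theta$, and one flag and at most one hint for each frame. Since $b\ge4/\varepsilon'$, its length for large $n$ is at most
$$O(1)+W\big(2+\varepsilon'Pb\log_2q\big)\le2\varepsilon'n_0\log_2q\le cN .$$

*The decoder finds $v$.* In each frame chosen in step 3, the word $y$ agrees outside $E^*$ with a codeword of $\mathcal C_\theta$ encoded for $E^*$. So $y$ is legal there, and $v$ is plausible.

The set $Z$ is disjoint from $E$, and its symbols are never overwritten. Hence, for every $v'\in\mathcal B$ and every $\theta'\in\Theta$, at least $W_0+1$ frames of $v'$ are illegal for $\mathcal C_{\theta'}$. No label of $\mathcal B$ is plausible.

Now let $v'\notin\mathcal B$ with $v'\ne v$. Apply Claim 3 to both orderings of the pair, and use (9). In each of $T_v^0\cap T_{v'}^1$ and $T_v^1\cap T_{v'}^0$, the set $E\cup Z$ has density at most $\tau+3\delta<1/2$. Outside $E\cup Z$, the word $y$ shows the markers of $v$. So $v$ beats $v'$.

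Thus $v$ beats every other plausible label. No other plausible label has this property, since it would have to beat $v$.

*The decoder finds the message.* By Claim 4 and the choice of $m_1$, at most a $c\delta$ fraction of all cells are bad. The header contains at least a $\delta$ fraction of all cells, so at most $cN$ header cells are bad. Every good header cell yields the correct bit, and Lemma 2 recovers the record. Each listed frame is then decoded correctly, because its hint is correct and it differs from its codeword only within $E^*$. ∎

*Proof of Theorem 2.* Correctness is Proposition 2, and the rate is (8). Algorithm 4 does not use $t$.

It remains to bound the running time. The numbers $P$ and $b$ are bounded in terms of $q$ and $\varepsilon$. So the codes $\mathcal C_\theta$, their legal words and their cancelling words can be found and tabulated in time $O_{q,\varepsilon}(1)$. There are at most $n^{1/4}$ labels. Once the layouts are computed, a single pass over $\Omega$ tests whether a label samples a set, is plausible, or beats another label. The remaining operations are those of Claims 3 and 4 and Lemma 2, whose exponents are absolute. ∎

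*Proof of Theorem 1.* Inequality (1) shows that the upper limit is at most $1-H_q(\tau)$. For every $0<\varepsilon<1/2-\tau$, Theorem 2 shows that the lower limit is at least $1-H_q(\tau)-\varepsilon$. ∎

## A Appendix

### A.1 The Hamming bound

The argument is a standard induction of Sauer–Shelah type (compare [KM78]). For $Y\subseteq\Sigma^n$, let $\mathcal F(Y)$ be the family of sets $E$ such that $\mathrm{Out}(x,E)\subseteq Y$ for some $x$. We claim that
$$|Y|\ge\sum_{E\in\mathcal F(Y)}(q-1)^{|E|}.$$

This is clear for $n=0$. For $n\ge1$, let $Y_\cup$ be the set of words in $\Sigma^{n-1}$ with at least one extension in $Y$. Let $Y_\cap$ be the set of those with all $q$ extensions in $Y$. Then $|Y|\ge|Y_\cup|+(q-1)|Y_\cap|$.

Let $E\in\mathcal F(Y)$. If $n\notin E$, then $E\in\mathcal F(Y_\cup)$. If $n\in E$, then $E\setminus\{n\}\in\mathcal F(Y_\cap)$. The claim follows by induction.

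For a code correcting $t$ localized errors, the sets $Y=\mathrm{Dec}^{-1}(m)$ are disjoint, and each family $\mathcal F(Y)$ contains all sets of size at most $t$. This proves (1).

### A.2 Missing proofs

*Proof of Claim 1.* Put $\xi=\sigma/(4P)$. Choose $\eta\in(0,1/(2P)]$ with $\eta\ln(eP/\eta)\le\xi$. Let $J=\lceil6P/\xi\rceil$ and $L=J^P$.

Fix $K$ and $j$, and drop the subscript $j$. The number $M=|U|$ of indices satisfies
$$a^{K+2}Q\le M\le2^Ka^{K+2}Q .$$
Also $\theta\beta<a\le\beta$, $\ s<a-t$ and $Q\le2^\beta$. So for large $b$,
$$M\le4^\beta\qquad\text{and}\qquad (M/Q)^P\le e^{\xi\beta/2}.$$
Assign to every sequence an independent, uniformly random cut. We show that each property fails with probability $o(1)$.

*Property 1.* Fix a $t$-set $E$. A random cut has $R\cap E=\emptyset$ with probability $1/Q$. Given this, the vector $(|B_\kappa\cap E|)_\kappa$ takes a value $(e_\kappa)_\kappa$ of sum $t$ with probability proportional to $\prod_\kappa\binom{(a-s)/K}{e_\kappa}$. By log-concavity of binomial coefficients, the balanced value is the most likely. There are at most $(t+1)^K\le a^K$ values, so the cut fits $E$ with probability at least $1/(a^KQ)$.

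All $M$ extensions of a given prefix therefore fail with probability at most $e^{-a^2}$. There are at most $P\,4^{P\beta}2^\beta$ choices of the prefix and of $E$. The union bound gives $o(1)$.

*Property 2.* Put $\lambda=\sum_{i=0}^{s-1}1/(a-t-i)$, so that $\lambda\ge s/a\ge\sigma$. A random $s$-subset of $[a]$ misses a given set of size $f$ with probability
$$\frac{\binom{a-f}s}{\binom as}\le Q^{-1}e^{-\lambda(f-t)}. \tag{10}$$
Indeed, the left side is zero if $a-f<s$. Otherwise it equals $Q^{-1}\prod_{i<s}\big(1-\frac{f-t}{a-t-i}\big)$, all factors are positive, and $1-x\le e^{-x}$ for every real $x$.

Fix $1\le p\le\ell\le P$, an $\ell$-heavy set $D$ and a sequence $\mathbf u\in U^\ell$. Let $\mathcal E(\mathbf u,p)$ be the event that $R[\mathbf u]$ meets $D$ in at most $\eta\beta$ positions of rows $p,\dots,\ell$.

There are at most $(eP/\eta)^{\eta\beta}\le e^{\xi\beta}$ choices for this intersection. Remove one such choice from $D$, and let $f_p,\dots,f_\ell$ be the sizes of the remaining rows. Heaviness gives
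$$\sum_{i=p}^\ell(f_i-t)\ge\frac\beta P-\eta\beta\ge\frac\beta{2P}.$$
The cuts of different rows are independent, so (10) yields
$$\Pr[\mathcal E(\mathbf u,p)]\le e^{\xi\beta}\,Q^{-(\ell-p+1)}e^{-\sigma\beta/(2P)}=Q^{-(\ell-p+1)}e^{-\xi\beta}.$$

Suppose that more than $J^P$ sequences $\mathbf u\in U^\ell$ satisfy $|R[\mathbf u]\cap D|\le\eta\beta$. Then some node in the tree of their prefixes has more than $J$ children. So for some $p$ there are $J$ such sequences that share their first $p-1$ entries and have distinct $p$th entries. The event $\mathcal E(\mathbf u,p)$ holds for all of them.

For any fixed $J$ sequences of this shape, the events depend on disjoint sets of cuts and are independent. Take a union bound over $p$, $\ell$, $D$, the common prefix and the $J$ continuations. Each continuation has at most $M^{\ell-p+1}$ choices, so the failure probability is at most
$$P^2\,2^{P\beta}\,4^{P\beta}\Big((M/Q)^Pe^{-\xi\beta}\Big)^J\le P^2\,8^{P\beta}e^{-3P\beta}=o(1). \qquad ∎$$

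*Proof of Claim 2.* Choose $z_1,\dots,z_N$ independently and uniformly. For a fixed $s$-set $R$ and $x\in\Sigma^R$, the number of $d$ such that $x$ avoids $(z_d)_R$ is binomial with mean $\mu=N((q-1)/q)^s\ge1$.

Put $T=6qa\mu$. By the Chernoff bound, this number reaches $T$ with probability at most $(e\mu/T)^T\le2^{-T}$. There are at most $(q+1)^a<2^T$ pairs $(R,x)$. So we can fix the words $z_d$ such that the number is below $T$ for every pair.

Now fix $R$, and join each $d\in[N]$ to the $(q-1)^s$ words that avoid $(z_d)_R$. Every set $I\subseteq[N]$ has at least $|I|(q-1)^s/T\ge|I|A$ neighbours. Hall's theorem, applied to $A$ copies of each $d$, gives the injection $\psi_R$. ∎

*Proof of Claim 3.* Start with $\mathcal B=\emptyset$. While some ordered pair of distinct labels outside $\mathcal B$ violates the conclusion, add both labels to $\mathcal B$.

Suppose that $J$ pairs are added, and let $Y_1,\dots,Y_J$ be their sets $T_v^0\cap T_{v'}^1$. The pairs are disjoint. By 4-wise independence, the functions $\mathbf 1_{Y_i}-\rho$ are orthogonal under the uniform measure on $\Omega$. Each has squared norm at most $\rho$, and each has inner product greater than $\delta\rho$ with $\mathbf 1_E$. Bessel's inequality gives $J\delta^2\rho\le1$. Hence $|\mathcal B|=2J\le\Lambda$. ∎

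*Proof of Claim 4.* Identify $G$ with $\mathbb F_2^{4d}$. Apply Lemma 1 with $N=4dm_2$ and $\ell=\lfloor d/2\rfloor$, using the first $2\ell$ bits of $v$ as the seed. This gives vectors $g^{(1)}(v),\dots,g^{(m_2)}(v)\in G$ whose concatenation has bias at most $4dm_2/2^\ell$. For large $n$, the bias is at most $2^{-m_2}$.

Let $V_1(v)$ be a subspace of dimension $m_0+m_1$ containing $V_0$ and the first $m_1$ vectors. Let $V_2(v)$ be a subspace of dimension $m_0+m_2$ containing $V_1(v)$ and the remaining vectors.

For a nontrivial character $\chi$ of $G$ and $i\in\{1,2\}$,
$$\Pr_v[\chi\text{ is trivial on }V_i(v)]\le\mathbb E_v\prod_{l=1}^{m_i}\frac{1+\chi(g^{(l)}(v))}2\le2^{-m_i}+2^{-m_2}\le2^{1-m_i}.$$

Given $X$, let $f(g)\in[0,1]$ be its density in $\{g\}\times[\nu]$. The average of $f$ over a random coset of $V_i(v)$ has mean $|X|/n_0$. Its variance is $\sum_\chi\hat f(\chi)^2$, where the sum is over the nontrivial characters that are trivial on $V_i(v)$. By Parseval's identity, the expectation of this variance over $v$ is at most $2^{1-m_i}$.

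By Markov's inequality, the variance is at most $2^{3-m_i}$ for at least three quarters of the labels. For these labels, Chebyshev's inequality gives the stated bound. At least half of the labels therefore satisfy it for both values of $i$. ∎
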